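\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qd}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}

\title{Multiple SLE type scaling limits: from one curve to many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ chordal curves in a planar lattice model with the discrete domain Markov property, assuming that the one-curve model satisfies the Kemppainen--Smirnov crossing condition and converges to chordal $\SLE(\kappa)$, $\kappa\in(0,8)$. With no further input, we prove that the $N$ curves conditioned on any link pattern converge to the global multiple SLE. The unconditional curves converge for all $N$ if and only if the four-point crossing probabilities converge, and nothing needs to be known about the limit of these probabilities. The scaling limit is then the local-to-global multiple SLE with partition function $\sum_\alpha t^{\ell(\alpha)}\cZ_\alpha$, for a constant $t\in[0,\infty]$. This removes from Karrila's convergence theorem both the multi-curve \emph{a priori} estimates and the identification of a multiple SLE driving function, and it classifies the possible limits. The four-point condition cannot be omitted in general, but it is automatic for the critical FK cluster model with $1\le q\le4$.
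\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A critical lattice model whose boundary conditions alternate at $2N$ points has $N$ chordal interfaces, which pair these points in a random link pattern $\alpha$. Conditionally on $\alpha$, their expected scaling limit is the global multiple SLE. Without conditioning, their initial segments should converge to a local multiple SLE, described by a partition function $\cZ_N$.

Karrila~\cite[Theorem~5.8]{Kar19} proved a general theorem on the convergence of the full unconditional curves. It concerns models with the discrete domain Markov property whose one-curve measures satisfy the crossing condition~(C) of Kemppainen and Smirnov~\cite{KS}. Besides a mild approximability assumption, it requires two inputs \emph{for every $N$}:
\begin{itemize}
\item the convergence of the driving functions to those of a local multiple SLE \cite[Assumption~5.1]{Kar19}, usually proved with a $2N$-point martingale observable; and
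\item an \emph{a priori} estimate for $N$ curves, either the absence of boundary visits or a stronger crossing condition~(C') \cite[Assumptions~5.5 and~5.6]{Kar19}.
\end{itemize}
The limit is the local-to-global multiple SLE. The theorem does not say which partition functions can occur.

\subsection{Contributions of this paper}

We show, for all $\kappa\in(0,8)$, that the second input is unnecessary, and that for $N\ge2$ the first can be replaced by the existence of a limit for four-point crossing probabilities.

First, convergence of one curve to chordal SLE implies convergence of $N$ curves conditioned on any link pattern, however unlikely that pattern is (Theorem~\ref{thm:cond}). The main difficulty is that, in a subsequential limit, the domain left for one curve by the others could be pinched or collapsed. We exclude this using only the one-curve model.

Second, the unconditional curves converge for all $N$ as soon as the four-point crossing probabilities converge (Theorem~\ref{thm:main}). This condition is clearly necessary. Conformal invariance of the limit is part of the conclusion: there is a constant $t\in[0,\infty]$ such that, in all domains and for all $N$,
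\begin{equation}\label{eq:intro}
\PR[\text{link pattern}=\alpha]\longrightarrow
\frac{t^{\ell(\alpha)}\cZ_\alpha}{\sum_{\beta}t^{\ell(\beta)}\cZ_\beta}.
\end{equation}
Here $\cZ_\alpha$ are the pure partition functions, $\ell(\alpha)$ counts the regions cut out by $\alpha$ that border on odd boundary arcs, and $t=0,\infty$ are understood as limits.

Third, one may hope that convergence of one curve is always enough by itself. This is false (Proposition~\ref{prop:tilt}), but we prove it for the critical FK cluster model with $q\in[1,4]$ (Theorem~\ref{thm:FK}). The connection probability formula conjectured in~\cite{FSKZ,FPW} is thereby reduced, for all $N$ and all wirings, to the convergence of a single interface under Carath\'eodory approximations.

\subsection{Related work}

Unlike~\cite{Kar19}, we take the continuum theory of global multiple SLE as an input. It was developed in~\cite{KL,PW19,BPW,Wu} and completed for all $\kappa<8$ in~\cite{Zhan,AHSY,FLPW}. The idea of identifying a law on curves by resampling comes from Miller and Sheffield~\cite{MS} and from Beffara, Peltola and Wu~\cite{BPW}. The latter paper is the closest predecessor of Theorem~\ref{thm:cond}. It deduces conditional convergence from one-curve convergence for the Ising and FK models, where $\kappa\le6$, using crossing estimates for those models.

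Connection probabilities were computed from multi-point observables for the Ising model in~\cite{PW23} and for the FK-Ising model in~\cite{FPW}. Karrila~\cite{Kar22} computes them for any model whose conditional and unconditional local limits have both been identified. In the continuum, where conformal invariance is given, the one-parameter form of~\eqref{eq:intro} for $N=2$ appears in~\cite{Dub,MW}, and Ambrosio, Miller and Yuan~\cite{AMY} characterize multichordal CLE by resampling two curves at a time. The recent preprint~\cite{OAI} treats one FK interface in Jordan domains; see Remark~\ref{rem:FK}.

\subsection{Organization}

Section~\ref{sec:SLE} introduces the limiting curves. Section~\ref{sec:pre} recalls the discrete setting and the precompactness theorem of~\cite{Kar19}. Section~\ref{sec:main} states the main theorems and then proves them. Section~\ref{sec:ex} contains the counterexamples and the FK application.

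\section{Multiple SLE type models}\label{sec:SLE}

Fix $\kappa\in(0,8)$ and put $h=(6-\kappa)/(2\kappa)$. A \emph{polygon} $(\Lambda;p_1,\dots,p_{2N})$ is a bounded simply-connected domain with distinct prime ends in counterclockwise order, indexed modulo $2N$. It is a \emph{quad} if $N=2$. The arcs $(p_{2i-1}\,p_{2i})$ are called \emph{odd}. Curves carry the uniform metric modulo reparametrization. The set of planar link patterns with $N$ links is $\LP_N$. For $N\ge2$, every pattern $\alpha$ has at least two links of the form $\{j,j+1\}$. We write $\alpha/j$ for the pattern obtained by deleting such a link and relabelling with parities preserved.

\subsection{Chordal SLE}

Let $\SLE_{ab}^\Lambda$ be the law of chordal $\SLE(\kappa)$ in $\Lambda$ from $a$ to $b$. Its partition function $\cZ_{ab}(\Lambda)$ equals $|a-b|^{-2h}$ in $\bH$ and is conformally covariant with weight $h$ at both points. We use three standard facts~\cite{RS,LSW,SW}, in which $I\subset\partial\D$ is a closed arc with end points $a,b$.
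\begin{itemize}
\item[(S1)] The curve stays in any given neighbourhood of $I$ with positive probability. Almost surely, it visits $b$ only at its final time and misses any given third boundary point. If $\kappa\le4$, it meets $\partial\D$ only at $a,b$. If $\kappa>4$, it hits $\partial\D$ arbitrarily close to $b$ on both sides.
\item[(S2)] If $D\subset\D$ is simply connected and agrees with $\D$ near $I$, then $\SLE_{ab}^D$ and $\SLE_{ab}^\D$ are mutually absolutely continuous on the event that the curve has positive distance from $\D\setminus D$.
\item[(S3)] Let $\lambda$ be the curve up to a stopping time, $y$ its tip, and $D$ the component of $\D\setminus\lambda$ adjacent to $b$. On the event that $\lambda$ has not hit or separated the boundary points $b,b'$, the measure
$\bigl(\cZ_{ab}(\D)/\cZ_{yb}(D)\bigr)\SLE^\D_{ab}(d\lambda)$
is unchanged when $b$ is replaced by $b'$. Here the same conformal coordinate at $y$ is used for both targets.
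\end{itemize}

\subsection{Global and local multiple SLE}

\begin{thm}[\cite{PW19,BPW,Wu,Zhan,AHSY,FLPW}]\label{thm:global}
For each $\alpha\in\LP_N$ there are conformally invariant probability measures $\Q_\alpha^\Lambda$ on $N$ curves with link pattern $\alpha$, and positive smooth functions $\cZ_\alpha(\Lambda)$, conformally covariant with weight $h$ at each marked point, with the following properties. They do not depend on which marked point is labelled first, and for $N=1$ they are those of chordal SLE.
\begin{itemize}
\item[i)] Given the other curves, each curve is a chordal SLE in the complementary component adjacent to both its end points.
\item[ii)] If $\gamma$ is the curve of any link, with end points $a,b$, and $\eta$ denotes the other curves, with pattern $\hat\alpha$, then
\begin{equation}\label{eq:cascade}
\cZ_\alpha(\D)\,\Q^\D_\alpha(d\gamma,d\eta)
=\cZ_{ab}(\D)\,\SLE^\D_{ab}(d\gamma)\;
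\cZ_{\hat\alpha}(\D\setminus\gamma)\,\Q_{\hat\alpha}^{\D\setminus\gamma}(d\eta).
\end{equation}
The last two factors are products over components, and $\cZ_{\hat\alpha}(\D\setminus\gamma)=0$ if $\gamma$ separates the end points of another link.
\item[iii)] In $(\bH;x_1,\dots,x_{2N})$, stop the curve from $x_j$ when it exits a localization neighbourhood, i.e., a compact hull around $x_j$ that is away from the other marked points. It is then the local multiple SLE with partition function $\cZ_\alpha$: the law of its driving function $W$ has density $M_s^\alpha/M_0^\alpha$ with respect to that of $x_j+\sqrt\kappa B$, where $g_s$ are the Loewner maps and
\[
M_s^\alpha=\prod_{i\ne j}g_s'(x_i)^h\;
\cZ_\alpha\bigl(g_s(x_1),\dots,W_s,\dots,g_s(x_{2N})\bigr).
\]
\end{itemize}
\end{thm}

The measure $\Q_\alpha$ is the \emph{global multiple SLE}. We omit the domain when it is $\D$.

\begin{lem}\label{lem:arc}
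Let $H\subset\partial\D$ be a closed arc without marked points. With positive $\Q_\alpha$-probability, no curve meets $H$.
\end{lem}

\begin{proof}
For $N=1$, use (S1). For $N\ge2$, choose a link $\{j,j+1\}$ whose boundary arc $I$ is disjoint from $H$. Let $H'$ be a closed arc, disjoint from $I$, that contains $H$ and the other marked points. By (S1) and~\eqref{eq:cascade}, the curve of this link avoids $H'$ with positive probability. The other curves then have law $\Q_{\alpha/j}$ in a domain of which $H$ is still an unmarked boundary arc, and we conclude by induction.
\end{proof}

\subsection{A family of local-to-global multiple SLEs}

Let $\ell(\alpha,\beta)$ be the number of loops obtained by drawing $\alpha$ inside the disc and $\beta$ outside. Put
\[
\alpha_+=\{\{1,2\},\dots,\{2N-1,2N\}\},\qquad
\alpha_-=\{\{2,3\},\dots,\{2N,1\}\},\qquad
\ell(\alpha)=\ell(\alpha,\alpha_+).
\]
Thus $\ell(\alpha)$ counts the regions cut out by $\alpha$ that border on odd arcs. It is maximal only at $\alpha_+$ and minimal only at $\alpha_-$. Let $w_t(\alpha)=t^{\ell(\alpha)}$ for $0<t<\infty$, and let $w_0$ and $w_\infty$ be the indicators of $\alpha_-$ and $\alpha_+$. Define
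\begin{equation}\label{eq:family}
\cZ^t_N=\sum_{\alpha\in\LP_N}w_t(\alpha)\cZ_\alpha,
\qquad
\Q^t_N=\sum_{\alpha\in\LP_N}\frac{w_t(\alpha)\cZ_\alpha}{\cZ_N^t}\,\Q_\alpha .
\end{equation}

The \emph{local-to-global multiple SLE} with partition functions $(\cZ_N)$ is defined recursively in~\cite[Section~2.2]{Kar19}. It is conformally invariant, and it is chordal SLE for $N=1$. For $N\ge2$, the segment $\lambda$ of the curve from $p_1$ up to its first visit to $[p_2\,p_{2N}]$ is the local multiple SLE with partition function $\cZ_N$. If $\kappa\le4$, this is the whole curve. If $\kappa>4$, its tip is declared a marked point of the complementary component that has an odd number of the points $p_2,\dots,p_{2N}$. Given $\lambda$, the remaining curves are independent local-to-global multiple SLEs in the marked components.

\begin{prop}\label{prop:l2g}
For every $t\in[0,\infty]$, the measures $\Q_N^t$ are the local-to-global multiple SLE with partition functions $\cZ_N^t$.
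\end{prop}

\begin{proof}
The description of the initial segment follows from Theorem~\ref{thm:global}(iii) by linearity. Given $\lambda$, the possible patterns $\alpha$ correspond bijectively to pairs $(\alpha',\alpha'')$ of patterns in the two components $D',D''$. The difference $\ell(\alpha)-\ell(\alpha')-\ell(\alpha'')$ depends only on where $\lambda$ ends. Hence $w_t(\alpha)$ is proportional to $w_t(\alpha')w_t(\alpha'')$, and by taking limits this also holds for $t=0,\infty$. For $\kappa\le4$, the claim now follows from~\eqref{eq:cascade}.

Let $\kappa>4$. By (S1) and~\eqref{eq:cascade}, the tip $y$ of $\lambda$ is not a marked point, and the partner $b$ of $a=p_1$ lies on the odd component, say $D'$. Apply~\eqref{eq:cascade} in $\D$, then the Markov property of chordal SLE, and then~\eqref{eq:cascade} in $D'$. This expresses $\cZ_\alpha\Q_\alpha$ as
\[
\Bigl[\frac{\cZ_{ab}(\D)}{\cZ_{yb}(D')}\SLE_{ab}^\D(d\lambda)\Bigr]\;
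\cZ_{\alpha'}(D')\Q^{D'}_{\alpha'}\otimes\cZ_{\alpha''}(D'')\Q_{\alpha''}^{D''}.
\]
By (S3), the bracket does not depend on $b$. Multiplying by $w_t(\alpha)$ and summing over $(\alpha',\alpha'')$ gives the required conditional law.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Lattice models}\label{subsec:models}

We use the setting of~\cite[Sections~3.1 and~5.1]{Kar19}. For each $n$ there is a planar lattice $\Gamma_n$, and on bounded sets its edge lengths tend to zero as $n\to\infty$. The $n$th \emph{discrete curve model} is a collection of measures $\PR^G$, indexed by some \emph{discrete polygons} $G$, that is, simply-connected subgraphs of $\Gamma_n$ with $2N$ marked boundary edges. Each $\PR^G$ is a law on $N$ disjoint simple paths that pair the marked edges and otherwise run in the interior. We identify $G$ with the polygon it bounds. We write $\PR^G[\alpha]$ for the probability of a link pattern and, if it is positive, $\PR^G_\alpha$ for the conditional law.

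The following \emph{standing assumptions} are in force throughout.
\begin{itemize}
\item \emph{Alternating boundary conditions.} The laws are invariant under cyclic relabellings that preserve parity.
\item \emph{Discrete domain Markov property (DDMP).} Given an initial segment from any marked edge, the rest of the curves follow the model in the slit polygon. Given one full curve, the other curves follow independent copies of the model in the polygons on its two sides.
\item \emph{Condition~(C) for one curve.} For each $\eps>0$ there is $M$ with the following property, for all $n$ and all discrete polygons with two marked points. Take a topological quadrilateral in the domain, with two opposite sides on the boundary, that does not separate the marked points. If its other two sides are at extremal distance at least $M$, the curve crosses between them with probability at most $\eps$.
\end{itemize}
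The DDMP passes to the conditional laws $\PR_\alpha^G$. By iteration, one curve given all the others follows the one-curve model in the remaining polygon.

\subsection{Convergence of polygons}

A \emph{sequence} $(G_n)$ is indexed by an arbitrary infinite set of integers $n$, with $G_n$ belonging to the $n$th model. It \emph{converges} to $(\Lambda;p_1,\dots,p_{2N})$ if its domains $\Lambda_n$ are uniformly bounded and converge in the Carath\'eodory sense. The latter means that there are conformal maps $\phi_n:\Lambda_n\to\D$ and $\phi:\Lambda\to\D$ with $\phi_n^{-1}\to\phi^{-1}$ locally uniformly and $\phi_n(p_i^{(n)})\to x_i:=\phi(p_i)$. Unless stated otherwise, convergence of curves means weak convergence of their images under $\phi_n$. By Beurling's estimate, the diameters of the images of lattice edges tend to zero uniformly.

The approximation is \emph{close} if $\phi^{-1}$ has radial limits $p_i$ at the points $x_i$, $p_i^{(n)}\to p_i$, and the following holds for each small $r$ and all large $n$: the point $p_i^{(n)}$ is connected in $\Lambda_n\cap B(p_i,r)$ to a fixed point of the innermost arc of $\partial B(p_i,r)$ that cuts off $p_i$ in $\Lambda$.

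\subsection{Precompactness}

The next result builds on~\cite{KS,Kar18}.

\begin{thm}[{\cite[Theorem~4.1 and Remark~4.2]{Kar19}}]\label{thm:tight}
Let $(G_n)$ converge, and consider either $\PR^{G_n}$ or $\PR^{G_n}_\alpha$.
\begin{itemize}
\item[A)] The laws of the curves in $\overline\D$ are precompact.
\item[B)] If these curves converge and the approximation is close, then the original curves in the plane converge to the image of the limit under $\phi^{-1}$.
\item[C)] If these curves converge, then their driving functions, stopped at a continuous modification of the exit time of a localization neighbourhood, converge to those of the limit.
\end{itemize}
\end{thm}

The DDMP and condition~(C) are conformally invariant. As in~\cite[Section~5.3]{Kar19}, the theorem therefore also applies to the images under $\phi_n$ of subpolygons of $G_n$.

\section{From one curve to many}\label{sec:main}

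\subsection{Statements of the main theorems}

\begin{ass}\label{ass:one}
For every convergent sequence of discrete polygons with two marked points, the curve converges to chordal $\SLE(\kappa)$.
\end{ass}

\begin{thm}\label{thm:cond}
Let the standing assumptions and Assumption~\ref{ass:one} hold. Let $N\ge1$ and $\alpha\in\LP_N$, and let $(G_n)$ be a convergent sequence with $\PR^{G_n}[\alpha]>0$. Then the curves under $\PR_\alpha^{G_n}$ converge to the global multiple SLE $\Q_\alpha$ on $(\D;x_1,\dots,x_{2N})$.
\end{thm}

To compare different domains, we need the model to be defined on enough of them. The following is a weak form of~\cite[Assumption~5.4]{Kar19}.

\begin{ass}\label{ass:approx}
Every disc is contained in some quad that is a limit of discrete quads.
\end{ass}

\begin{thm}\label{thm:main}
Under the standing assumptions and Assumptions~\ref{ass:one} and~\ref{ass:approx}, the following are equivalent.
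\begin{itemize}
\item[a)] For every convergent sequence of discrete quads, the numbers $\PR^{G_n}[\alpha_+]$ converge.
\item[b)] There is a partition function $\cZ_2$ such that, for every convergent sequence of discrete quads, the stopped driving functions converge to those of the local multiple SLE with partition function $\cZ_2$.
\item[c)] There is $t\in[0,\infty]$ such that, for every $N$ and every convergent sequence $(G_n)$ with $2N$ marked points, the curves under $\PR^{G_n}$ converge to the local-to-global multiple SLE $\Q_N^t$. In particular,
\[
\PR^{G_n}[\alpha]\longrightarrow w_t(\alpha)\,\cZ_\alpha/\cZ_N^t
\qquad\text{for all }\alpha\in\LP_N .
\]
\end{itemize}
\end{thm}

For close approximations, both theorems also give convergence of the curves in the plane, by Theorem~\ref{thm:tight}(B).

\begin{rem}
Theorem~\ref{thm:main} contains~\cite[Theorem~5.8]{Kar19}. Indeed, under Assumption~5.4 there, every convergent sequence extends to one indexed by all large $n$. Assumption~5.1 there gives Assumption~\ref{ass:one} when $N=1$, by~\cite{KS}, and it is (b) when $N=2$. Its cases $N\ge3$ and Assumptions~5.5 and~5.6 are not used. Comparing drifts shows that the partition functions in that theorem must be constant multiples of $\cZ_N^t$.
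\end{rem}

\subsection{Proof of Theorem~\ref{thm:cond}}

We argue by induction on $N$, the case $N=1$ being Assumption~\ref{ass:one}. Let $N\ge2$ and choose a link $\{j,j+1\}\in\alpha$. Write $\gamma_n$ for the image in $\overline\D$ of its curve, and $\eta_n$ for the images of the other curves. By Theorem~\ref{thm:tight}, we may assume that the law of $(\gamma_n,\eta_n)$ converges to some $\mu$. We must show that $\mu=\Q_\alpha$.

Let $I=[x_j\,x_{j+1}]$ and $J=[x_{j+2}\,x_{j-1}]$, and consider the open sets
\[
A=\{\gamma:\gamma\cap J=\emptyset\},\qquad B=\{\eta:\eta\cap I=\emptyset\}.
\]
For $\gamma\in A$, let $D_\gamma$ be the component of $\D\setminus\gamma$ adjacent to $J$, and let $K_\gamma=\Q_{\alpha/j}^{D_\gamma}$. For $\eta\in B$, let $D_\eta$ be the component of $\D\setminus\eta$ adjacent to $I$, and let $L_\eta$ be the chordal SLE in $D_\eta$ between the ends of $I$. Let $\nu$ be the same SLE in $\D$.

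\subsubsection{\textbf{Conditional laws in nondegenerate domains}}

\begin{lem}\label{lem:kernels}
Under $\mu$, the conditional law of $\eta$ given $\gamma$ is $K_\gamma$ on $\{\gamma\in A\}$, and the conditional law of $\gamma$ given $\eta$ is $L_\eta$ on $\{\eta\in B\}$.
\end{lem}

\begin{proof}
Take deterministic possible values $\gamma_n\to\gamma\in A$. Each compact subset of $D_\gamma$ eventually lies in $D_{\gamma_n}$, and each point of $\partial D_\gamma$ is a limit of points outside $D_{\gamma_n}$. So $D_{\gamma_n}\to D_\gamma$ in the Carath\'eodory sense. These domains agree with $\D$ in a fixed neighbourhood of $J$. By Schwarz reflection the marked points converge too, and the approximation is close.

The discrete polygons $\phi_n^{-1}(D_{\gamma_n})$ converge to $\phi^{-1}(D_\gamma)$. By the DDMP, the induction hypothesis and Theorem~\ref{thm:tight}(B), the conditional law of $\eta_n$ given $\gamma_n$ therefore tends to $K_\gamma$. Skorokhod's representation and bounded convergence now give
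\[
\EX_\mu[f(\gamma)g(\eta)]=\EX_\mu[f(\gamma)K_\gamma(g)]
\]
for all bounded continuous $f,g$ with $f=0$ off $A$. This is the first claim. The second is proved in the same way, using Assumption~\ref{ass:one}.
\end{proof}

\subsubsection{\textbf{A lower bound in degenerate domains}}

We do not yet know that $\mu(B)=1$. The next lemma makes no assumption on the limit of $\eta_n$, so the domain left for $\gamma_n$ may collapse or break into many pieces. Fix two hyperbolic geodesics $S,S'$ of $\D$ that separate $I$ from $J$, with $S$ nearer to $I$, such that $I,\overline S,\overline{S'},J$ are disjoint.

\begin{lem}\label{lem:positive}
If $\eta_n$ is a convergent sequence of deterministic possible values, then
\[
\liminf_{n}\PR_\alpha^{G_n}[\gamma_n\cap S'=\emptyset\mid\eta_n]>0 .
\]
\end{lem}

\begin{proof}
We may pass to subsequences freely. Given $\eta_n$, the curve $\gamma_n$ follows the one-curve model in the component $D_n$ of $\D\setminus\eta_n$ adjacent to the arc $I_n$ between its end points.

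\emph{Step 1: there are boundedly many obstacles.}
Let $V$ be the region between $S$ and $S'$. Since $\eta_n$ converges, it contains at most $k$ disjoint crossings of $V$ from $S$ to $S'$, with $k$ independent of $n$. Two crossings of $V$ in different components of $V\setminus\eta_n$ are separated by a crossing in $\eta_n$. So at most $k+1$ components of $V\cap D_n$ contain a crossing. Each of them is separated from $I_n$ in $D_n$ by $S\cap D_n$, and hence, as $D_n$ is simply connected, by a single component of $S\cap D_n$. Call these at most $k+1$ crosscuts \emph{obstacles}. A curve that avoids the obstacles avoids $S'$. We may assume that their number is constant.

\emph{Step 2: each obstacle is negligible or lies in a macroscopic part of $D_n$.}
Let $F_n$ map the strip $\Sigma=\R\times(0,1)$ conformally onto $D_n$, taking the bottom side to $I_n$. We view everything in $\Sigma$ and assume that the curve runs from $-\infty$ to $+\infty$, the other case being symmetric.

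An obstacle $\sigma_n$ has both ends on the top side. Its extremal distance from the bottom is at least that between $S$ and $I_n$ in $\D$, which is bounded below. Vertical segments bound this distance above by the reciprocal of the width of $\sigma_n$. Semicircles bound it above by $\pi/\log(1/y)$ if $\sigma_n$ reaches height $y$. Hence there are constants $L,\eps>0$ and real numbers $u_n$ with
\[
\sigma_n\subset u_n+R,\qquad R=[-L,L]\times[\eps,1].
\]

If $\operatorname{diam}\sigma_n\to0$, then hitting $\sigma_n$ requires an unforced crossing of a half-annulus of diverging modulus. By condition~(C), this has probability $o(1)$, and we discard the obstacle.

Otherwise we may assume that $\operatorname{diam}\sigma_n$ is bounded below. Brownian motion in $\Sigma$ from $z_n=u_n+i\eps/2$ then hits each of $\sigma_n$ and the bottom side with probability bounded below. Their images lie in $S$ and $I_n$, which are a positive distance apart. By Beurling's estimate, $\operatorname{dist}(F_n(z_n),\partial D_n)$ is bounded below, and by Koebe's theorem so is $|F_n'(z_n)|$. Along a subsequence, $F_n(u_n+\cdot)$ thus converges to a conformal map into $\D$. So the discrete polygons $\phi_n^{-1}(D_n)$ converge with these uniformizations, and Assumption~\ref{ass:one} applies. That is, \emph{seen from $u_n$}, meaning after translating by $-u_n$ and mapping $\Sigma$ to $\D$ by a fixed map, the curve converges to SLE.

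\emph{Step 3: the curve passes the obstacles one group at a time.}
Enlarging $L$ and taking a subsequence, we can place the remaining obstacles in boxes $R_n^i=u_n^i+R$, $1\le i\le r$, such that $u_n^{i+1}-u_n^i\to\infty$ and Step~2 applies to each $u_n^i$. If $r=0$, we are done. By (S1), SLE in $\Sigma$ avoids $[-2L,2L]\times[\eps/2,1]$ with some probability $p>0$.

Let $\tau_0=0$, and let $\tau_r$ be the final time. For $0<i<r$, let $\tau_i$ be the first lattice step by which the curve has reached real part $(u_n^i+u_n^{i+1})/2$. Let $E_i$ be the event that it avoids $R_n^i$ between $\tau_{i-1}$ and $\tau_i$.

Seen from $u_n^i$, lattice edges shrink to points, so the segment up to $\tau_{i-1}$ shrinks to the point $-\infty$, uniformly over its realizations. For any choice of realizations, the slit polygons therefore have the same limit as the unslit ones, and the maps that remove the slits can be chosen to tend to the identity uniformly on $R$. By the DDMP and Assumption~\ref{ass:one}, the conditional probability of $E_i$ given the curve up to $\tau_{i-1}$ is at least $p-o(1)$, uniformly over realizations. Hence $E_1\cap\dots\cap E_r$ has probability at least $p^r-o(1)$.

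For large $n$, the curve cannot visit $R_n^i$ before $\tau_{i-1}$. Seen from $u_n^i$, a visit after $\tau_i$ is a return to $R$ after coming $o(1)$-close to the target. By convergence to SLE and (S1), this has probability $o(1)$. So all obstacles are avoided with probability at least $p^r-o(1)$.
\end{proof}

\subsubsection{\textbf{Identifying the scaling limit}}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $A_0\subset A$ be the closed set of curves that stay in the closure of the side of $S'$ containing $I$. Use Skorokhod's representation to make $\eta_n\to\eta$ almost surely. By Lemma~\ref{lem:positive}, $Y=\liminf\PR_\alpha^{G_n}[\gamma_n\in A_0\mid\eta_n]$ is almost surely positive. For bounded continuous $g\ge0$, the portmanteau theorem and Fatou's lemma give
$\EX_\mu[g(\eta)\mathbf 1_{A_0}(\gamma)]\ge\EX[g(\eta)Y]$. Hence
\begin{equation}\label{eq:pos}
\mu[\gamma\in A\mid\eta]>0\qquad\mu\text{-almost surely.}
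\end{equation}

Next, let $E\subset A$ with $\nu(E)=0$. The two parts of Lemma~\ref{lem:kernels} and (S2) give
\[
\int_E K_\gamma[\eta\cap(\gamma\cup I)=\emptyset]\,\mu(d\gamma)
=\mu[\gamma\in E,\ \eta\cap(\gamma\cup I)=\emptyset]=0 .
\]
The integrand is positive. To see this, apply Lemma~\ref{lem:arc} in $D_\gamma$, to the arc of prime ends complementary to the component of $\partial\D\setminus\gamma$ that contains $J$. So $\mu[\gamma\in E]=0$. By~\eqref{eq:cascade}, on $A$ the $\Q_\alpha$-law of $\gamma$ is equivalent to $\nu$, and the $\Q_\alpha$-conditional law of $\eta$ is $K_\gamma$. Consequently, for some function $f$,
\begin{equation}\label{eq:f}
\mu=f(\gamma)\,\Q_\alpha\qquad\text{on }\{\gamma\in A\}.
\end{equation}

By~\eqref{eq:pos} and~\eqref{eq:f}, every $\Q_\alpha$-null event that depends only on $\eta$ is $\mu$-null. One such event is $\{\eta\notin B\}$, because by~\eqref{eq:cascade} and (S1) no curve of $\eta$ hits or separates the ends of $I$ under $\Q_\alpha$. Thus $\mu(B)=1$. By Lemma~\ref{lem:kernels} and Theorem~\ref{thm:global}(i), both measures now have $L_\eta$ as the conditional law of $\gamma$. Hence $\mu=g(\eta)\,\Q_\alpha$ for some function $g$.

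Comparing with~\eqref{eq:f}, for $\Q_\alpha$-almost every $\eta$ we have $f(\gamma)=g(\eta)$ for $L_\eta$-almost every $\gamma\in A$. Take two such values $\eta,\eta'\in B$. By (S2), $g(\eta)=f(\gamma)=g(\eta')$ for $\nu$-almost every $\gamma$ that stays in a small enough neighbourhood of $I$. Such curves have positive $\nu$-measure by (S1). So $g$ is almost surely constant, and $\mu=\Q_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{\textbf{Comparing crossing probabilities in different domains}}

For a quad $\qd$, put $z(\qd)=\cZ_{\alpha_+}/\cZ_{\alpha_-}$. This ratio is positive, conformally invariant, and continuous under convergence of quads. For a discrete quad $G$, define
\[
\theta(G)=\frac{\PR^G[\alpha_+]}{z(G)\,\PR^G[\alpha_-]}\in[0,\infty].
\]
Let $\Theta(\qd)$ be the set of all limits of $\theta(G_n)$ along sequences $G_n\to\qd$. The next proposition says that the range of $\Theta$ can only widen when the domain shrinks. It uses neither (a) nor Assumption~\ref{ass:approx}.

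\begin{prop}\label{prop:theta}
Let Assumption~\ref{ass:one} hold. Let $\qd,\qd'$ be quads with domains $\Lambda\supset\Lambda'$ and arbitrary marked points. If $\theta\in\Theta(\qd)$, then $\Theta(\qd')$ contains an element $\ge\theta$ and an element $\le\theta$.
\end{prop}

\begin{proof}
We find an element $\ge\theta$; the other case is symmetric. Fix a disc containing a sequence that realizes $\theta\in\Theta(\qd)$. Let $\cS$ be the set of quads that are limits of sequences $(G_n)$ in this disc with $\liminf\theta(G_n)\ge\theta$. Then $\qd\in\cS$, and $\cS$ is closed by a diagonal argument. We must show that $\qd'\in\cS$.

\emph{Step 1: $\cS$ is stable under Loewner growth.}
Take a quad in $\cS$ and a sequence $(G_n)$ converging to it, with $\theta(G_n)\to\theta'\ge\theta$. Map the quad to $(\bH;x_1,\dots,x_4)$, and put $c_\pm=\lim\PR^{G_n}[\alpha_\pm]/\cZ_{\alpha_\pm}(x_1,\dots,x_4)$. Then $c_+/c_-=\theta'$.

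Let $w:[0,T]\to\R$ be continuous with $w(0)=x_j$, and suppose that its Loewner chain swallows no other marked point. Let $\qd_w$ be the quad obtained by removing the hull from the original domain and replacing $p_j$ by the prime end corresponding to $w(T)$. The map $v\mapsto\qd_v$ is continuous at $w$ for the uniform norm. We claim that $\qd_w\in\cS$.

Let $U$ be the uniform ball of radius $\delta$ around $w$. It has positive probability for $x_j+\sqrt\kappa B$. Choose $\delta$ so that the boundary of $U$ is null, and so small that all hulls driven by $U$ lie inside one localization neighbourhood. Let $U_n$ be the event that the discrete driving function on $[0,T]$ lies in $U$. Theorems~\ref{thm:cond}, \ref{thm:tight}(C) and~\ref{thm:global}(iii) give
\[
\PR^{G_n}[U_n\cap\{\alpha_\pm\}]\longrightarrow c_\pm\,\EX[M_T^{\alpha_\pm}\mathbf 1_U].
\]
For the driving function $v$, the ratio $M_T^{\alpha_+}/M_T^{\alpha_-}$ is $z(\qd_v)$. Letting $\delta=\delta_n\to0$ slowly enough, we obtain
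\begin{equation}\label{eq:odds}
\frac{\PR^{G_n}[\alpha_+\mid U_n]}{\PR^{G_n}[\alpha_-\mid U_n]}\longrightarrow\theta'\,z(\qd_w).
\end{equation}

Apply the DDMP at the first lattice step at which the capacity reaches $T$. It shows that $\PR^{G_n}[\alpha_+\mid U_n]$ is an average of $\PR^{G'}[\alpha_+]$ over the slit quads $G'$ compatible with $U_n$. Choose $G_n'$ for which $\PR^{G'_n}[\alpha_+]$ is at least this average. The driving functions of the slits tend to $w$, and their capacities tend to $T$ because edges shrink to points. So $G_n'\to\qd_w$, and~\eqref{eq:odds} gives $\liminf\theta(G_n')\ge\theta'$. This proves the claim.

\emph{Step 2: the marked points do not matter.}
Let $y$ lie strictly between the neighbours of $x_j$, and let $w$ move linearly from $x_j$ to $y$ in time $T$. As $T\to0$, the maps $g_T$ tend to the identity, also near the other marked points. So $\qd_w$ tends to the original quad with $x_j$ moved to $y$. Since $\cS$ is closed, one marked point can be moved freely between its neighbours. Repeating such moves shows that membership in $\cS$ depends only on the domain.

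\emph{Step 3: slit domains are dense.}
By Steps~1 and~2, $\cS$ contains $\phi^{-1}(\D\setminus\sigma)$, with any marked points, for every simple arc $\sigma$ from $\partial\D$ into $\D$. Exhaust $\phi(\Lambda')$ by smooth Jordan domains. Let $\sigma$ run from $\partial\D$ to the boundary of one of them, and then follow that boundary except for a small gap. As the Jordan domains increase and the gaps shrink, the slit domains converge to $\Lambda'$ in the Carath\'eodory sense. Choosing marked points that converge to those of $\qd'$ gives $\qd'\in\cS$.
\end{proof}

\subsubsection{\textbf{Finishing the proof}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (c)$\Rightarrow$(b) follows from Theorem~\ref{thm:tight}(C) and Proposition~\ref{prop:l2g}.

Assume (b). By Theorem~\ref{thm:cond}, every subsequential limit of the curves in a quad is $\pi\Q_{\alpha_+}+(1-\pi)\Q_{\alpha_-}$, where $\pi$ is the corresponding limit of $\PR^{G_n}[\alpha_+]$. Condition (b) determines the law of the curve from $x_1$ up to its first visit to $[x_2\,x_4]$. By~\eqref{eq:cascade} and (S1), this visit is in $[x_2\,x_3)$ under $\Q_{\alpha_+}$ and in $(x_3\,x_4]$ under $\Q_{\alpha_-}$. So $\pi$ is determined, and (a) holds.

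Assume (a). Two sequences with the same limit can be interlaced, so each $\Theta(\qd)$ has at most one element. By Assumption~\ref{ass:approx}, any two quads lie in a third quad $\qd$ with $\Theta(\qd)\ne\emptyset$. Proposition~\ref{prop:theta} then shows that $\Theta(\cdot)=\{t\}$ for a single $t\in[0,\infty]$. Since $\ell(\alpha_+)=2$ and $\ell(\alpha_-)=1$, this and Theorem~\ref{thm:cond} give (c) for $N=2$.

Let $N\ge3$, and assume (c) for $N-1$. By Theorem~\ref{thm:cond}, a subsequential limit has the form $\mu=\sum_\alpha c_\alpha\cZ_\alpha\Q_\alpha$ with $c_\alpha\ge0$. Fix $j$, and consider the event that $x_j$ and $x_{j+1}$ are joined by a curve $\gamma\in A$. By~\eqref{eq:cascade}, on this event the joint law of $\gamma$ and the pattern $\alpha\ni\{j,j+1\}$ is a constant multiple of
\[
c_\alpha\,\cZ_{\alpha/j}(D_\gamma)\,\nu(d\gamma).
\]
On the other hand, the proof of Lemma~\ref{lem:kernels}, with the present induction hypothesis, shows that given $\gamma$ the other curves have law $\Q^t_{N-1}$ in $D_\gamma$. Since $\nu(A)>0$, there is $b_j\ge0$ with
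\begin{equation}\label{eq:rec}
c_\alpha=b_j\,w_t(\alpha/j)\qquad\text{for all }\alpha\ni\{j,j+1\}.
\end{equation}
Here $b_j=0$ if the event is $\mu$-null.

Suppose that $0<t<\infty$. The difference $\ell(\alpha)-\ell(\alpha/j)$ is $1$ for odd $j$ and $0$ for even $j$. So $c_\alpha/w_t(\alpha)$ is constant on each set $P_j=\{\alpha:\{j,j+1\}\in\alpha\}$. These sets cover $\LP_N$, and $P_j$ meets $P_k$ unless $j,k$ are cyclic neighbours. The complement of a cycle of length $2N\ge6$ is a connected graph. Hence $c_\alpha/w_t(\alpha)$ is constant on $\LP_N$, and $\mu=\Q_N^t$.

Suppose that $t=\infty$ and $c_\alpha>0$. By~\eqref{eq:rec}, $\alpha/j=\alpha_+$ for every link $\{j,j+1\}\in\alpha$. If one such $j$ is odd, then $\alpha=\alpha_+$. Otherwise $\alpha$ has two such links with $j$ even. Deleting one leaves the other, which is impossible in $\alpha_+\in\LP_{N-1}$ as $N-1\ge2$. So $\mu=\Q_{\alpha_+}=\Q_N^\infty$. The case $t=0$ is symmetric.
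\end{proof}

\section{Application examples}\label{sec:ex}

\subsection{Warning examples: one curve is not always enough}

\begin{prop}\label{prop:tilt}
Suppose that some models satisfy the assumptions and condition~(c) of Theorem~\ref{thm:main} with $0<t<\infty$. Then there are models with the same one-curve laws, satisfying the same assumptions, for which (c) holds with any prescribed parameter in $[0,\infty]$. There are also such models for which (a) fails.
\end{prop}

\begin{proof}
Choose $s_n\in(0,\infty)$, and weight each measure of the $n$th model by $s_n^{\ell(\alpha)}$. The one-curve laws do not change. The function $\ell$ is invariant under slitting and parity-preserving relabelling, and it is additive up to a constant when a polygon is cut along a curve. So the standing assumptions persist. The weighting multiplies $\theta(G)$ by $s_n$. It remains to let $s_n$ converge in $[0,\infty]$, or alternate between $1$ and $2$.
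\end{proof}

For instance, one can start from critical percolation~\cite[Section~6.1.2]{Kar19}, where $\kappa=6$ and $t=1$. The resulting models with parameter $0$ or $\infty$ are covered by Theorem~\ref{thm:main} but not by~\cite[Theorem~5.8]{Kar19}: their limits touch the boundary, and condition~(C') would give every link pattern a positive limiting probability~\cite[Theorem~5.10]{Kar19}.

\begin{rem}
Condition~(C) cannot simply be deleted from Theorem~\ref{thm:cond}. In a discretized square, take two deterministic disjoint chords, each passing within $o(1)$ of every point. Let the model consist of this configuration and its reductions under the DDMP. All its one-curve domains have inradius $o(1)$, so Assumption~\ref{ass:one} holds vacuously, but the chords do not converge to a multiple SLE.
\end{rem}

\subsection{The FK cluster model}

Fix $q\in[1,4]$, and consider the loop representation of the self-dual FK cluster model on a square lattice of mesh $\delta_n\to0$, as in~\cite[Section~6.1.3]{Kar19}. Odd arcs are wired and even arcs are free. The wiring between the odd arcs is encoded by an exterior link pattern $\beta\in\LP_N$. A configuration with link pattern $\alpha$ and $k$ interior loops has weight $\sqrt q^{\,k+\ell(\alpha,\beta)}$.

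The model with $\beta=\alpha_+$ satisfies Assumption~\ref{ass:approx}, and it satisfies the standing assumptions by~\cite[Proposition~6.3]{Kar19}, which rests on~\cite[Theorem~6]{DST}. We also use planar duality and the comparison between boundary conditions~\cite{Gri}.

\begin{thm}\label{thm:FK}
Suppose that the FK cluster model with $q\in[1,4]$ satisfies Assumption~\ref{ass:one}. Then, for every $N$, every wiring $\beta\in\LP_N$ and every convergent sequence of polygons, the probability of the link pattern $\alpha$ tends to
\[
\frac{\sqrt q^{\,\ell(\alpha,\beta)}\cZ_\alpha}
{\sum_{\alpha'\in\LP_N}\sqrt q^{\,\ell(\alpha',\beta)}\cZ_{\alpha'}},
\]
and the interfaces converge to the corresponding mixture of the measures $\Q_\alpha$.
\end{thm}

\begin{proof}
Changing $\beta$ only reweights the link patterns. So it suffices to treat $\beta=\alpha_+$, and to show that every infinite set of indices $n$ has an infinite subset along which Theorem~\ref{thm:main}(c) holds with $t=\sqrt q$.

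For a discrete quad $G$, let $\chi(G)$ be the probability of an open path between its two wired arcs when they are wired to each other. This wiring multiplies the odds of a crossing by $q$. Thus $\chi(G)$ is a fixed continuous, strictly decreasing function of $\PR^G[\alpha_+]$.

\emph{Step 1: choosing rectangles.}
Let $\chi_n(L,H)$ be the value of $\chi$ for the lattice rectangle approximating $(-L,L)\times(-H,H)$, with sides parallel to the primal lattice and wired vertical sides. It is nonincreasing in $L$ and nondecreasing in $H$. By Helly's selection theorem, we may restrict $n$ so that, for every integer $m\ge1$, the monotone functions
\[
s\mapsto\chi_n\bigl((1-s)/m,(1+s)/m\bigr),\qquad |s|<1,
\]
converge pointwise. Fix $m$, and let $(L,H)$ correspond to a continuity point of the limit, with value $\chi_*$.

\emph{Step 2: arbitrary approximations of these rectangles.}
We claim that $\chi(G_n)\to\chi_*$ whenever $G_n$ converges to a translate of this rectangle, with its corners marked. Choose coordinates centred at the rectangle, and fix a small $\eps>0$.

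Take two primal crosscuts of $G_n$ that join the free arcs and converge to the segments $\{\pm(L-\eps/2)\}\times[-H,H]$. To construct them, follow these segments up to heights $\pm(H-o(1))$, with $o(1)$ tending to zero slowly, and then go to the nearest boundary point. Let $C_n$ be the quad between the crosscuts, wired on them. Comparison of boundary conditions gives $\chi(G_n)\le\chi(C_n)$.

The quads $C_n$ are close approximations of the narrower rectangle. By Theorem~\ref{thm:tight}(A) and~(B), their interfaces stay in the strip $\{|y|<H+\eps/2\}$ with probability $1-o(1)$. This holds for either wiring, since the two have mutually bounded densities. The open cluster of the crosscuts is enclosed by the crosscuts and the interfaces, so it stays in $\{|y|<H+\eps\}$ with probability $1-o(1)$.

Reveal the open clusters of all vertices of $C_n$ outside the latter strip. If none meets the crosscuts, the rest is an FK configuration on a subgraph of the strip, wired on the crosscuts and otherwise free. Adding the missing edges of the strip and wiring together all vertices with $|x|\ge L-\eps$ can only increase the crossing probability. Hence
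\[
\chi(G_n)\le\chi_n(L-2\eps,H+2\eps)+o(1).
\]
The same argument for the dual model gives $\chi(G_n)\ge\chi_n(L+2\eps,H-2\eps)-o(1)$. Letting $n\to\infty$ and then $\eps\to0$ proves the claim.

\emph{Step 3: all domains, and the value of $t$.}
By Step~2, $\Theta$ is a single point at every translate of the chosen rectangles. Every domain contains such a translate, for large $m$. By Proposition~\ref{prop:theta}, every $\Theta(\qd)$ has at most one element. So condition~(a) of Theorem~\ref{thm:main} holds, and (c) holds for some $t$.

Finally, approximate a square by lattice rectangles of $k_n+1$ by $k_n$ steps, with the shorter sides wired. A quarter turn combined with duality preserves the number of interior loops and exchanges $\alpha_+$ and $\alpha_-$. So $\PR^{G_n}[\alpha_+]/\PR^{G_n}[\alpha_-]=\sqrt q$. For the square, $z=1$ by symmetry, and therefore $t=\sqrt q$.
\end{proof}

\begin{rem}\label{rem:FK}
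For $q=2$, Assumption~\ref{ass:one} holds with $\kappa=16/3$ by~\cite{CDHKS}, and Theorem~\ref{thm:FK} recovers~\cite[Theorem~1.8]{FPW} without a multi-point observable. For all $q\in[1,4]$, the preprint~\cite{OAI} gives convergence of one interface to $\SLE(\kappa)$ with $\kappa=4\pi/\arccos(-\sqrt q/2)$, and for $q<4$ it also gives a four-point formula. Its interface theorem is stated for uniformly convergent approximations of Jordan domains, whereas Assumption~\ref{ass:one} concerns all Carath\'eodory approximations. We do not prove that extension here, so for $q\ne2$ Theorem~\ref{thm:FK} remains conditional on it.
\end{rem}

\end{document}
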